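\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pp}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\bd}{\mathbf{d}}

\title{The stochastic Clebsch action principle\\ without charts or stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cruzeiro, Holm, and Ratiu that stationary points of the stochastic Clebsch action satisfy the Stratonovich equations of coadjoint motion. The first variation is the final value of a real process, and multiplying the variation by a semimartingale amounts to integrating against this process. One use of this identity reduces stationarity to the vanishing of the Fourier coefficients of a continuous function. A second use passes to Hamiltonian vector fields and gives all the equations of motion at once. The proof needs no It\^o map, change of measure, regularization, or stochastic fundamental lemma. It also removes the ellipticity, growth, and hyperregularity hypotheses, and it proves the converse.
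\end{abstract}

\tableofcontents

\section{Background and motivation}

\subsection{Du Bois-Reymond 1879}

In 1879 du Bois-Reymond showed how to derive the Euler-Lagrange equation without assuming that the momentum can be differentiated \cite{dBR1879}. One writes the equation in integrated form and calls the difference of its two sides $E_t$. Stationarity of the action then reads
\begin{equation}\label{dBR}
\int_0^T \dot\varphi(t)\,E_t\,dt=0
\qquad\text{whenever}\qquad \varphi(0)=\varphi(T)=0,
\end{equation}
and this forces $E$ to be constant. A classical way to see it is to take $\varphi(t)=\sin(\nu\pi t/T)$ for $\nu=1,2,\dots$, so that \eqref{dBR} annihilates every nonconstant term of the cosine series of $E$.

This argument asks only that $E$ be continuous, and it uses only countably many test functions. It can therefore be applied to a stochastic process one path at a time. Our \emph{aim} is to show that it suffices for the stochastic Clebsch principle on any manifold.

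\subsection{The stochastic Clebsch principle}

Poincar\'e wrote the equations of mechanics in terms of a Lie algebra $\mathfrak g$ acting on the configuration manifold $Q$ \cite{Po1901}. Building on Holm's work in fluid dynamics \cite{Ho2015}, Cruzeiro, Holm, and Ratiu \cite{CHR} brought noise into these equations through the action
\begin{equation}\label{action}
S=\int_0^T \ell(u,q)\,dt+\big\langle p\,,\ \circ\, dq-u_Q(q)\,dt-(\xi_k)_Q(q)\circ dW^k\big\rangle ,
\end{equation}
in which $\xi_1,\dots,\xi_N\in\mathfrak g$ are given and $W^1,\dots,W^N$ are independent Brownian motions. Their main result \cite[Theorem 1]{CHR} says that $\delta S=0$ identifies $\delta\ell/\delta u$ with the momentum map and yields Stratonovich equations, in Poisson bracket form, for the momentum map and for $q$ and $p$.

The obstacle to a classical proof is that $q$ passes from chart to chart at random times. In \cite{CHR} it is overcome by using the It\^o map as a chart on path space. This calls for elliptic noise, a transfer formula involving curvature, a resolvent equation, Novikov's condition, and a regularization of the degenerate diffusion coefficient of $p$. The equation for the momentum map is then computed from those for $q$ and $p$.

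Our \emph{approach} is to attach a globally defined real process $E^V$ to each vector field $V$ along the path $(q,p)$. It plays the role of $E$ in \eqref{dBR}, and it satisfies
\[
E^{cV}=\int c\circ dE^V
\]
for every real semimartingale $c$. Deterministic $c$ gives \eqref{dBR}, hence $E^V=0$ for the vector fields of one frame. Random $c$ extends this to all $V$. For the Hamiltonian vector field of a function $f$, the statement $E^V=0$ is the equation of motion of $f$.

\subsection{Relation to other approaches}

Actions of this kind go back to Bismut \cite{Bi1981}. L\'azaro-Cam\'{\i} and Ortega \cite[Theorem 4.14]{LCO} characterized the stochastic Hamilton equations, up to the exit time from a compact set, by stationarity under bounded pathwise variations. Formula \eqref{first-var} below is the Clebsch counterpart of their intrinsic first variation formula. Bou-Rabee and Owhadi \cite[Theorem 3.2]{BRO} proved a Hamilton-Pontryagin principle for $C^1$ configuration paths, using a partition of unity and mean square estimates for cutoffs in time. Street and Crisan \cite{SC} proved a stochastic fundamental lemma of the calculus of variations, and Street and Takao \cite{ST} applied a lemma of that type on manifolds. Rough path versions of these principles are given in \cite{CHLN,HL}.

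The closest work is that of Saha \cite{Sa2025}, who proves the Hamilton-Pontryagin principle on a manifold, on a fixed time interval, for arbitrary continuous driving semimartingales; see also \cite[Section 3]{Sa2026}. Variations given by a function of time multiplied by a vector field appear there. That proof constructs variations which vanish at the hitting and exit times of charts. It then proves a fundamental lemma between those times, by two applications of stochastic dominated convergence and an exhaustion by coordinate balls.

In the proof below, all of this localization is replaced by the two uses of the identity for $E^{cV}$. The frame is also arbitrary. This matters for the theorem of \cite{CHR}, which assumes stationarity only under a restricted class of variations of $q$. The ingredients are all standard, including the use of Whitney's theorem to write a one-form as a finite sum \cite{Em1989}. What we contribute is the argument assembled from them.

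\paragraph{Outline of the paper.}
Section \ref{sec-VP} fixes the notation, computes the first variation, and proves the theorem. Section \ref{sec-Ito} reads off the It\^o and Hamiltonian forms of the equations.

\section{Variational principle for the Stratonovich equations}\label{sec-VP}

\subsection{Deterministic setting}

\paragraph{Geometric setup.}
Let $Q$ be a smooth finite dimensional manifold without boundary. Let $\mathfrak g$ be a finite dimensional Lie algebra with basis $\{e_\alpha\}$, acting on $Q$ through a Lie algebra morphism $u\mapsto u_Q$ into the vector fields. Write $A_\alpha=(e_\alpha)_Q$, and let $\ell\in C^\infty(\mathfrak g\times Q)$. Repeated indices are summed, and functions on $Q$ are also regarded as functions on $T^*Q$.

The canonical one-form, the Poisson bracket, and the Hamiltonian vector fields on $T^*Q$ are
\[
\theta=p_i\,\bd q^i,\qquad
\{f,g\}=\pp{f}{q^i}\pp{g}{p_i}-\pp{f}{p_i}\pp{g}{q^i},\qquad
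X_f[g]=\{g,f\},
\]
so that $\mathbf i_{X_f}\bd\theta=-\bd f$. The momentum map $m:T^*Q\to\mathfrak g^*$ has components $m_\alpha=p_iA^i_\alpha(q)$.

\paragraph{A global expression for $\theta$.}
By Whitney's theorem there is an embedding $y=(y^1,\dots,y^D):Q\to\mathbb R^D$ with closed image. Regard a covector at $q$ as a linear form on the tangent space of $y(Q)$, and extend it by zero on the orthogonal complement. The components $P_1,\dots,P_D$ of the extension are smooth functions on $T^*Q$, and
\[
\theta=P_a\,\bd y^a .
\]
Hence $\bd\theta=\bd P_a\wedge\bd y^a$, and the relation $\mathbf i_{X_f}\bd\theta=-\bd f$ becomes
\begin{equation}\label{ham-id}
X_f[P_a]\,\bd y^a-X_f[y^a]\,\bd P_a=-\bd f ,\qquad f\in C^\infty(T^*Q).
\end{equation}

\subsection{The stochastic Clebsch action}

We work on a filtered probability space satisfying the usual conditions. Semimartingales are continuous and defined on $[0,T]$. A process $z$ in a manifold is a semimartingale if $f(z)$ is one for every smooth $f$. We use three textbook properties of the Stratonovich integral; see \cite[Chapter III]{IW} and \cite[Chapter VII]{Em1989}. Here $F,G,H$ are real semimartingales.
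\begin{itemize}
\item[(S1)] $d(FG)=F\circ dG+G\circ dF$ \ and \ $\int F\circ d\big(\int G\circ dH\big)=\int FG\circ dH$.
\item[(S2)] If $z$ is a semimartingale in a manifold and $f_j,g_j$ are finitely many smooth functions, then $\sum_j\int g_j(z)\circ d\big(f_j(z)\big)$ depends only on the one-form $\sum_j g_j\,\bd f_j$. It is, by definition, the integral of that form along $z$.
\item[(S3)] $\int_0^TF\circ dG$ is the limit in probability of the trapezoidal sums $\sum_i\frac12(F_{t_i}+F_{t_{i+1}})(G_{t_{i+1}}-G_{t_i})$ as the mesh tends to zero.
\end{itemize}

Let $u$ be a continuous adapted process in $\mathfrak g$ and let $z=(q,p)$ be a semimartingale in $T^*Q$. Set
\[
x^\alpha_t:=\int_0^tu^\alpha_s\,ds+\xi_k^\alpha W^k_t,
\qquad
n_\alpha(t):=\pp{\ell}{u^\alpha}(u_t,q_t).
\]
In stochastic formulas, functions on $T^*Q$ are evaluated at $z_t$, and $\ell$ stands for the function $\ell(u_t,\cdot)$. The term $\int\langle p,\circ\,dq\rangle$ in \eqref{action} is the integral of $\theta$ along $z$. Therefore
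\begin{equation}\label{action2}
S(u,z)=\int_0^T\big(\ell\,dt+P_a\circ dy^a-m_\alpha\circ dx^\alpha\big),
\end{equation}
an expression involving only globally defined real processes.

\subsection{Variations along a semimartingale}

\paragraph{The first variation.}
A \emph{vector field along $z$} is a semimartingale $V$ in $T(T^*Q)$ with $V_t\in T_{z_t}(T^*Q)$. We write $V[f]$ for the process $\bd f(V_t)$. A \emph{variation} is a pair $(\delta u,\delta z)=(v,V)$, where $v$ is a continuous adapted process in $\mathfrak g$ and $V$ is a vector field along $z$. It \emph{fixes the endpoints} if the projection $\delta q$ of $V$ to $TQ$ vanishes at $t=0$ and $t=T$.

As in \cite{CHR}, the cylindrical functional $f(z_t)$ has derivative $V[f]_t$, and the Brownian motions are not varied. The Lebesgue integrals in $S$ are differentiated path by path. Each Stratonovich integral $\int F\circ dG$ in $S$ is the limit of its trapezoidal sums, which are cylindrical. Their derivatives are the trapezoidal sums of $\int\delta F\circ dG+\int F\circ d(\delta G)$, and these converge by (S3). The first variation is thus
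\begin{equation}\label{leibniz}
\delta S(v,V)=\int_0^T\Big((n_\alpha-m_\alpha)v^\alpha\,dt+V[\ell]\,dt
+V[P_a]\circ dy^a+P_a\circ d\big(V[y^a]\big)-V[m_\alpha]\circ dx^\alpha\Big).
\end{equation}
One may instead define $\delta S$ by differentiating $S$ along a deformation of $(u,z)$. Proposition \ref{prop-def} shows that the result is the same.

\paragraph{Frames.}
By a \emph{frame} we mean finitely many vector fields $V_1,\dots,V_K$ along $z$ which, almost surely, span $T_{z_t}(T^*Q)$ for all $t$. They need not be independent. Every vector field $V$ along $z$ can then be written as
\begin{equation}\label{span}
V=c^jV_j\qquad\text{with real semimartingales } c^j .
\end{equation}
To see this, fix a Riemannian metric on $T^*Q$ and let $B_t:\mathbb R^K\to T_{z_t}(T^*Q)$ be the surjection with columns $V_j(t)$. Then $c=B^*(BB^*)^{-1}V$ solves \eqref{span}. It is a smooth function of $(V_1,\dots,V_K,V)$, hence a semimartingale.

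For example, the differentials $\bd y^a,\bd P_a$ span every cotangent space of $T^*Q$, by \eqref{ham-id}. So the Hamiltonian vector fields $X_{y^a},X_{P_a}$, evaluated along $z$, form a frame.

\subsection{The stochastic variational principle}

Put $\varphi_\nu(t):=\sin(\nu\pi t/T)$ for $\nu=1,2,\dots$.

\begin{theorem}[Stochastic Clebsch principle]\label{main}
Let $V_1,\dots,V_K$ be any frame along $z$. Suppose that $\delta S=0$ almost surely for each of the variations
\begin{equation}\label{tests}
(\varphi_\nu e_\alpha,\,0)\qquad\text{and}\qquad(0,\,\varphi_\nu V_j).
\end{equation}
Then, almost surely on $[0,T]$,
\begin{equation}\label{master}
n=m(z)\qquad\text{and}\qquad
d\big(f(z)\big)=\{f,m_\beta\}\circ dx^\beta+\{\ell,f\}\,dt
\end{equation}
for every $f\in C^\infty(T^*Q)$. In particular,
\begin{equation}\label{eqs}
\begin{aligned}
dn_\alpha&=\{m_\alpha,m_\beta\}\circ dx^\beta+\pp{\ell}{q^i}A^i_\alpha\,dt,\\
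dq^i&=\{q^i,m_\beta\}\circ dx^\beta,\qquad
dp_i=\{p_i,m_\beta\}\circ dx^\beta+\pp{\ell}{q^i}\,dt .
\end{aligned}
\end{equation}
Conversely, \eqref{master} implies $\delta S=0$ for every variation that fixes the endpoints.
\end{theorem}

As always on a manifold, the equations for $q^i$ and $p_i$ are meant while $q$ lies in the domain of the coordinates.

\begin{proof}
For a vector field $V$ along $z$, define the real semimartingale
\[
E^V_t:=\int_0^t\big(V[P_a]\circ dy^a-V[y^a]\circ dP_a-V[m_\alpha]\circ dx^\alpha+V[\ell]\,ds\big).
\]
It is additive in $V$. By (S1), for every real semimartingale $c$,
\begin{equation}\label{module}
E^{cV}=\int c\circ dE^V .
\end{equation}
Integrate the term $P_a\circ d(V[y^a])$ in \eqref{leibniz} by parts. The boundary term is $P_aV[y^a]=\langle p,\delta q\rangle$, so a variation that fixes the endpoints satisfies
\begin{equation}\label{first-var}
\delta S(v,V)=\int_0^T(n_\alpha-m_\alpha)v^\alpha\,dt+E^V_T .
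\end{equation}

Insert the variations \eqref{tests}. There are countably many, so outside a single null set we have, for all $\nu$, $\alpha$, and $j$,
\[
0=\int_0^T(n_\alpha-m_\alpha)\sin\frac{\nu\pi t}{T}\,dt,
\qquad
0=E_T^{\varphi_\nu V_j}\stackrel{\eqref{module}}{=}\int_0^T\varphi_\nu\circ dE^{V_j}
=-\frac{\nu\pi}{T}\int_0^TE^{V_j}_t\cos\frac{\nu\pi t}{T}\,dt .
\]
The sines are complete in $L^2(0,T)$, and so are the cosines together with the constants. Since all paths are continuous, $n_\alpha=m_\alpha$ on $[0,T]$ and each $E^{V_j}$ is constant. As $E^{V_j}_0=0$, this constant is zero. By \eqref{span} and \eqref{module}, it follows that
\[
E^V=\int c^j\circ dE^{V_j}=0\qquad\text{for every vector field $V$ along $z$.}
\]

Now take $V=X_f(z)$. By \eqref{ham-id} and (S2), the first two terms of $E^V_t$ add up to $f(z_0)-f(z_t)$. Hence
\begin{equation}\label{defect}
E^{X_f}_t=f(z_0)-f(z_t)+\int_0^t\big(\{f,m_\beta\}\circ dx^\beta+\{\ell,f\}\,ds\big),
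\end{equation}
and $E^{X_f}=0$ is the differential equation in \eqref{master}. Since $\{\ell,f\}=\pp{\ell}{q^i}\pp{f}{p_i}$, equations \eqref{eqs} are the cases $f=m_\alpha$, $f=q^i$, and $f=p_i$, the last two being extended to $T^*Q$ by cutoff functions.

For the converse, \eqref{master} and \eqref{defect} give $E^V=0$ for each member of the frame $X_{y^a},X_{P_a}$. By \eqref{span} and \eqref{module} the same holds for every $V$, and \eqref{first-var} vanishes.
\end{proof}

\begin{corollary}[{\cite[Theorem 1]{CHR}}]\label{cor-CHR}
Under the hypotheses of \cite{CHR}, suppose that $\delta S=0$ for the variations admitted there. Then $n=m$ almost surely and equations \eqref{eqs} hold.
\end{corollary}

\begin{proof}
The variations admitted in \cite[Sections 2.3 and 2.4]{CHR}, for diffusions with fixed diffusion coefficients and fixed endpoints, are of three kinds: all variations of $u$, all vertical variations of $z$, and the horizontal variations of $z$ over
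\[
\delta q(t)=\eta^i(t)\,b_i(t).
\]
Here $b_i(t)$ is the parallel transport along $q$ of a basis of $T_{q_0}Q$, a semimartingale by its construction, and $\eta$ is a Cameron-Martin path with $\eta(0)=\eta(T)=0$. The horizontal lifts of the $b_i(t)$ and the vertical lifts of the dual basis form a frame along $z$. For this frame every variation in \eqref{tests} is of one of the three kinds, so Theorem \ref{main} applies.
\end{proof}

In \cite{CHR} the brackets in \eqref{eqs} are written with $n$ in place of $m$, with the convention that they are computed by substituting $m$. The equations are therefore identical.

\begin{remark}
The proof of Theorem \ref{main} does not use transitivity of the action, ellipticity of the noise, growth conditions on $u$, or hyperregularity of $\ell$. The $W^k$ could be any semimartingales. The commutation relations are needed only to recognize the result: since $\{m_\alpha,m_\beta\}=-\langle p,[A_\alpha,A_\beta]\rangle=\langle m,[e_\beta,e_\alpha]\rangle$, the first equation in \eqref{eqs} is the equation of coadjoint motion
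\[
dn_\alpha=\big(\operatorname{ad}^*_{e_\beta}n\big)_\alpha\circ dx^\beta+\pp{\ell}{q^i}A^i_\alpha\,dt . \tag*{$\lozenge$}
\]
\end{remark}

\subsection{The first variation as a derivative along deformations}

We now check that \eqref{leibniz} is also the derivative of $S$ along actual families of processes. Let $F=F_0+M+C$ be the decomposition of a real semimartingale into a local martingale and a process of finite variation, both starting at zero. Define the finite random variable
\[
\|F\|:=|F_0|+[M]_T^{1/2}+\int_0^T|dC| .
\]
Convergence of $\|\cdot\|$ to zero in probability defines the semimartingale topology. Following \cite{AT,Sa2025}, call a family of semimartingales $z^\epsilon$ a \emph{deformation of $z$ with velocity $V$} if $\epsilon^{-1}\big(f(z^\epsilon)-f(z)\big)\to V[f]$ in this topology as $\epsilon\to0$, for every smooth $f$. The next statement is essentially known from those papers. We prove it to keep the account self-contained.

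\begin{proposition}\label{prop-def}
Every vector field $V$ along $z$ is the velocity of a deformation such that $z^\epsilon_t=z_t$ whenever $V_t=0$. For every deformation with velocity $V$,
\[
\epsilon^{-1}\big(S(u+\epsilon v,z^\epsilon)-S(u,z)\big)\longrightarrow\delta S(v,V)\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
Choose a complete Riemannian metric on $T^*Q$ and put $z^\epsilon=\exp_z(\epsilon V)$. By Taylor's formula,
\[
\epsilon^{-1}\big(f(z^\epsilon)-f(z)\big)-V[f]=\epsilon R(\epsilon,V)
\]
with $R$ smooth on $\mathbb R\times T(T^*Q)$. Each path of $V$ has compact range. It\^o's formula, in a closed embedding of $T(T^*Q)$, therefore bounds $\|R(\epsilon,V)\|$ for $|\epsilon|\le1$ by a finite random variable independent of $\epsilon$. This proves the first claim.

For continuous local martingales starting at zero, $\sup_t|M^\epsilon_t|\to0$ in probability if and only if $[M^\epsilon]_T\to0$ in probability \cite[Proposition 17.6]{Ka}. So convergence in the semimartingale topology implies uniform convergence in probability. The Kunita-Watanabe inequality gives
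\[
\Big\|\int F\circ dG\Big\|\le\Big(\sup_t|F_t|+\|F\|\Big)\|G\| .
\]
Hence the bilinear map $(F,G)\mapsto\int F\circ dG$ is jointly continuous, and so it obeys the Leibniz rule. This handles the integrals $\int P_a\circ dy^a$ and $\int m_\alpha\xi^\alpha_k\circ dW^k$ in \eqref{action2}. The remaining integrand $\ell-m_\alpha u^\alpha$ is a smooth function of $(u,y,m)$, because $y(Q)$ is closed. The difference quotients of these three processes converge uniformly in probability, so the mean value theorem allows differentiation under the Lebesgue integral. The sum of the three derivatives is \eqref{leibniz}.
\end{proof}

\section{It\^o and Hamiltonian formulations}\label{sec-Ito}

Put $H_k:=m_\alpha\xi^\alpha_k$. Because \eqref{master} holds for all $f$, the double bracket equations of \cite[Section 3]{CHR} follow from a single computation, which is that of \cite[Section 2.1]{LCO} for stochastic Hamiltonian systems.

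\begin{corollary}[It\^o form]
Under the hypotheses of Theorem \ref{main}, every $f\in C^\infty(T^*Q)$ satisfies
\[
d\big(f(z)\big)=\{f,H_k\}\,dW^k+\Big(\{f,m_\beta\}u^\beta+\{\ell,f\}+\frac12\sum_{k=1}^N\big\{\{f,H_k\},H_k\big\}\Big)dt .
\]
\end{corollary}

\begin{proof}
Fix $k$ and apply \eqref{master} to the function $\{f,H_k\}$. Its covariation with $W^k$ is $\int\{\{f,H_k\},H_k\}\,dt$, with no sum over $k$. Half of this is the difference between the Stratonovich and It\^o integrals of $\{f,H_k\}$ against $W^k$.
\end{proof}

\begin{remark}
Suppose that $\ell$ is hyperregular, and let $h(\mu,q)$ be its Legendre transform in $u$. Then $n=m$ is equivalent to $u=\frac{\delta h}{\delta\mu}(m,q)$, and in that case $\partial h/\partial q^i=-\partial\ell/\partial q^i$. With $H_0:=h(m,q)\in C^\infty(T^*Q)$, equation \eqref{master} becomes Bismut's equation
\[
d\big(f(z)\big)=\{f,H_0\}\,dt+\{f,H_k\}\circ dW^k .
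\]
By Theorem \ref{main}, the stationary points of $S$ correspond exactly to the solutions of this equation that are defined on all of $[0,T]$. For such a solution $q(T)$ is in general random, and $u$ is in general not differentiable in time. This is why we have asked only that $u$ be continuous and that $\delta q$ vanish at the endpoints. The case of smooth $u$ and prescribed $q(0)$, $q(T)$ considered in \cite{CHR} is included. \hfill$\lozenge$
\end{remark}

\end{document}
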